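\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\supp}{\operatorname{supp}}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}\def\cN{{\mathcal N}}\def\cU{{\mathcal U}}
\def\TT{{\mathbb T}}\def\RR{{\mathbb R}}\def\NN{{\mathbb N}}\def\ZZ{{\mathbb Z}}
\def\vep{\varepsilon}

\title[Margulis measures without homogeneous growth]{Margulis Measures without Homogeneous Growth: Convergence, Rigidity and Counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
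Let $\cF$ be an expanding foliation, of any dimension, for a $C^1$ diffeomorphism. With no assumption on the growth of $\cF$, we prove that the conditional measures of every measure of maximal $\cF$-entropy are the limits of the pulled-back leaf volumes along a set of times of density one. An example shows that the exceptional times cannot be removed. Under a one-sided growth bound the whole sequence converges, the limit has constant Jacobian, and the log-Jacobian along $\cF$ is cohomologous to a constant whenever the measure is a Gibbs $\cF$-state. We also construct a real-analytic, volume preserving, partially hyperbolic diffeomorphism with minimal unstable foliation for which both homogeneous exponential growth and this rigidity fail.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Margulis \cite{Margulis} described the measure of maximal entropy of a mixing Anosov system through a family of measures on its unstable leaves. Two features of this family concern us here:
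\begin{enumerate}
\item (Constant Jacobian) The dynamics multiplies it by $e^{h_{top}}$.
\item (Characterization) An invariant measure has maximal entropy exactly when its unstable conditional measures come from this family.
\end{enumerate}

Such families have since been found for several partially hyperbolic systems. Climenhaga, Pesin and Zelerowicz \cite{CPZ} treat a center-stable direction with bounded expansion, and Buzzi, Fisher and Tahzibi \cite{BFT} treat maps near time-one maps of Anosov flows. Humbert treats smooth Anosov diffeomorphisms with expanding center, first on $\TT^3$ \cite{Hu1} and very recently on $\TT^n$, in the partially hyperbolic component of a linear map \cite{Hu2}. Once a family with property (1) is available, property (2) follows from an argument of Ledrappier \cite{L}; see Tahzibi's survey \cite{Ta}.

The work closest to ours is that of Buzzi, Shi, Yang and Yang \cite{BSYY}. They consider a one-dimensional expanding foliation $\cF$ with \emph{homogeneous exponential growth} (HEG): the $n$-th image of every unit $\cF$-disk has length comparable to $e^{nH}$. They define the set $\Gamma(D)$ of \emph{weak Margulis measures} on a disk $D$ as the set of limit points of
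\begin{equation}\label{e.pull}
(f^{-n})_*\big(\text{normalized leaf volume on } f^n(D)\big).
\end{equation}
Their main theorem \cite[Theorem 3.2]{BSYY} says that, for $f$ of class $C^{1+\alpha}$, the conditional measures of an ergodic measure of maximal $\cF$-entropy ($\cF$-MME) are equivalent to the weak Margulis measures, with bounded densities. They deduce that if this measure is a Gibbs $\cF$-state, then the log-Jacobian along $\cF$ is measurably cohomologous to a constant \cite[Theorem 4.1]{BSYY}. They also point out that they know no minimal $\cF$ without HEG.

Our main result needs none of these hypotheses and replaces equivalence by equality. \emph{For every expanding foliation of a $C^1$ diffeomorphism and every $\cF$-MME $\mu$, the measures \eqref{e.pull} converge to the conditional measures of $\mu$, in $\mu$-probability, along a set of times of density one} (Theorem~\ref{t.main}). Thus the conditional measures are themselves weak Margulis measures. One cannot ask for convergence along all times, even for $C^\infty$ maps and one-dimensional leaves (Theorem~\ref{t.sharp}).

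More is true if the upper half of HEG holds, still in class $C^1$ and in any dimension. There is then a Borel family $m$ of leaf measures with constant Jacobian (Theorem~\ref{t.m}). An invariant measure is an $\cF$-MME if and only if its conditional measures are given by $m$, and on almost every leaf the whole sequence \eqref{e.pull} converges (Theorem~\ref{t.bg}). In particular, the densities in \cite[Theorem 3.2]{BSYY} are identically one.

The upper bound also suffices for measurable rigidity. Under HEG and a H\"older condition we obtain a bounded solution of the cohomological equation, and a continuous one if $\cF$ is minimal (Theorem~\ref{t.rigid}). This may be compared with Gomes and Santiago \cite[Theorem A]{GS}, who obtain constant periodic data for a minimal strong unstable foliation when a Gibbs $u$-state is assumed to admit a Margulis system.

Finally, minimality is no substitute for a growth condition. Theorem~\ref{t.minimal} gives a real-analytic partially hyperbolic diffeomorphism with a minimal one-dimensional unstable foliation, for which volume is an $\cF$-MME and yet the log-Jacobian is not measurably cohomologous to a constant. This foliation fails HEG, which settles the question left open in \cite{BSYY}.

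The proof of the main theorem does not begin by constructing reference measures. We compute the relative entropy of the conditional measures with respect to \eqref{e.pull}, and observe that these quantities telescope in $n$. The argument is in the spirit of the entropy increments used for random walks by Kaimanovich and Vershik \cite{KV}.

\section{Margulis measures: a general setting}\label{s.setting}

Let $f$ be a $C^1$ diffeomorphism of a closed Riemannian manifold $M$. Let $\cF$ be an invariant continuous foliation with $C^1$ leaves of dimension $d\ge1$, whose plaques vary continuously in the $C^1$ topology. We assume that $\cF$ is \emph{expanding}: for some $\lambda>1$, one has $\|Df(v)\|\ge\lambda\|v\|$ for all $v\in T\cF$.

We write $\vol$ for the leaf volume, $J_n(x)=|\det Df^n|_{T_x\cF}|$ and $J=J_1$. Metric and topological notions for subsets of a leaf refer to the leaf metric. The open ball in $\cF(x)$ is $B(x,r)$, and
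\[
B_n(x)=f^{-n}\big(B(f^nx,1)\big)\subset B(x,\lambda^{-n}),\qquad n\ge 0.
\]
The normalized restriction of a measure $\sigma$ to a set $A$ is denoted by $\sigma|_A$. We write $a\asymp b$ when $a/b$ lies between two positive constants. The letters $c,C$ denote positive constants that may change from line to line.

By compactness, $\vol B(x,r)\asymp r^d$ for $r\le1$, and for given $r,R$ every ball of radius $R$ is covered by a bounded number of balls of radius $r$.

\subsection{Construction}

For $n\in\ZZ$ define a measure $v_n$ on each leaf by $v_n(A)=\vol(f^nA)$. For a bounded Borel subset $D$ of a leaf with nonempty interior, $v_n|_D$ is the measure \eqref{e.pull}. As in \cite{BSYY}, we let $\Gamma(D)$ be the set of its weak-* limit points as $n\to+\infty$. Put
\[
H=\sup_{x\in M}\limsup_{n\to\infty}\frac1n\log v_n(B(x,1))>0 .
\]
This is the topological entropy of $f$ along $\cF$; see \cite[Theorem C]{HHW}.

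\begin{definition}
The foliation $\cF$ has \emph{bounded growth} if there is $C_G\ge 1$ such that
\[
v_n(B(x,1))\le C_Ge^{nH}\qquad\text{for all }x\in M,\ n\ge0 .
\]
It has \emph{homogeneous exponential growth} (HEG) if $C_G$ can be chosen so that, in addition, $v_n(B(x,1))\ge C_G^{-1}e^{nH}$ for all such $x,n$.
\end{definition}

The radius $1$ may be replaced by any other, at the cost of changing $C_G$. This follows from the covering property above and from $f^kB(x,r)\supset B(f^kx,\lambda^kr)$. In particular, for $d=1$ our HEG is that of \cite{BSYY}. We may also rescale the metric so that each $B(x,1)$ lies in a plaque of one of finitely many foliation boxes.

Bounded growth is strictly weaker than HEG. An example is the horocycle foliation of $(x,y)\mapsto(g_{\tau(y)}x,y)$, where $g_t$ is the geodesic flow of a closed hyperbolic surface and $\tau>0$ is a nonconstant smooth function on the circle.

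For a subset $A$ of a leaf, let
\[
m_N(A)=\inf\Big\{\sum_ie^{-n_iH}:\ A\subset\bigcup_iB_{n_i}(x_i),\ n_i\ge N\Big\},
\qquad m(A)=\lim_{N\to\infty}m_N(A),
\]
where the covers are finite or countable. Since the diameter of $B_n(x)$ tends to zero uniformly, $m$ is a metric outer measure, and hence a Borel measure on each leaf. This construction is due to Hamenst\"adt \cite{Ham} and Hasselblatt \cite{Has}; it was applied to partially hyperbolic maps in \cite{CPZ,Hu1}.

\subsection{Properties of the measures $m$}

\begin{theorem}\label{t.m}
Suppose that $\cF$ has bounded growth. There is $L>1$ such that:
\begin{enumerate}
\item (Constant Jacobian) $m(fA)=e^Hm(A)$.
\item (Domination) $\limsup_ne^{-nH}v_n(A)\le C_G\,m(A)$ for each compact subset $A$ of a leaf.
\item (Gibbs property) $m(B_n(x))\le Le^{-nH}$ for all $x$ and $n\ge0$. Under HEG, also $m(B_n(x))\ge L^{-1}e^{-nH}$.
\item (Measurability) In each foliation box, the restriction of $m$ to a plaque is a Borel function of the plaque.
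\end{enumerate}
\end{theorem}

\begin{proof}
(1) This follows from $fB_n(x)=B_{n-1}(fx)$.

(2) Any cover of $A$ by sets $B_{n_i}(x_i)$ has a finite subcover. For $n\ge n_i$,
\[
v_n(B_{n_i}(x_i))=v_{n-n_i}(B(f^{n_i}x_i,1))\le C_Ge^{(n-n_i)H}.
\]
Sum over the subcover, let $n\to\infty$, and take the infimum over covers.

(3) By (1) it is enough to treat $n=0$. Let $E$ be a maximal $1$-separated subset of $f^NB(x,1)$. The balls $B(y,1/2)$, $y\in E$, are disjoint and lie in $f^NB(x,2)$, so $\#E\le Ce^{NH}$. The sets $B_N(f^{-N}y)$, $y\in E$, cover $B(x,1)$. Hence $m_N(B(x,1))\le C$ for all $N$. Under HEG, the lower bound follows from (2) with $A=\overline{B(x,1/2)}$.

(4) Let $(a,t)\mapsto\Psi(a,t)$ be a foliation chart, with $a\in\RR^d$ and with $t$ in a compact transversal. Fix a compact set $A\subset\RR^d$ and put $A_t=\Psi(A\times\{t\})$. For large $N$, every $B_n(x)$ with $n\ge N$ that meets $A_t$ lies in the plaque of $t$. Consider a finite cover of $A_t$ by such sets $B_{n_i}(\Psi(a_i,t))$. Each $a\in A$ is joined to some $a_i$ by a path whose image under $f^{n_i}\circ\Psi(\cdot,t)$ has length less than one. This is an open condition on $(a,t)$, so the sets $B_{n_i}(\Psi(a_i,t'))$ cover $A_{t'}$ for $t'$ near $t$. Thus $t\mapsto m_N(A_t)$ is upper semicontinuous, and $t\mapsto m(A_t)$ is Borel. As $m$ is locally finite, the monotone class theorem extends this to Borel sets $A$.
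\end{proof}

\section{Pulled-back volumes and measures of maximal $\cF$-entropy}\label{s.main}

\subsection{Setup}

Let $\mu$ be an invariant probability measure, not necessarily ergodic. We recall the partition of Ledrappier and Strelcyn \cite{LS}, since we need a quantitative property of it.

Cover $M$ by finitely many ambient open balls $U_i=B_M(p_i,r_i)$, each contained in a foliation box $\cB_i$ whose plaques have diameter less than one. Choose the radii so that the monotone function $r\mapsto\mu(B_M(p_i,r))$ has a finite derivative at $r_i$. The union $\Sigma$ of the boundary spheres then satisfies $\mu\{x:d_M(x,\Sigma)<r\}\le Cr$ for all $r>0$. Let $\cF_\cA$ be the partition obtained by cutting each set $U_i\setminus\bigcup_{j<i}U_j$ along the plaques of $\cB_i$, and put
\[
\xi=\bigvee_{j\ge0}f^j\cF_\cA,\qquad \xi_k=f^{-k}\xi\quad(k\in\ZZ).
\]
With $r(x)=\min\{1,\inf_{j\ge0}\lambda^jd_M(f^{-j}x,\Sigma)\}$ we have
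\begin{equation}\label{e.xi}
B(x,r(x))\subset\xi(x)\subset B(x,1),\qquad \log r\in L^1(\mu),
\end{equation}
because $\mu\{r<s\}\le\sum_jC\lambda^{-j}s$ for $s\le1$.

The relation $y\in\xi(x)$ is Borel, and each atom of $\xi_k$ is a union of countably many atoms of $\xi_{k+1}$. For $k\ge0$, the atoms of $\xi_k$ have diameter at most $2\lambda^{-k}$, and $\xi_{-k}(x)\supset B(x,\lambda^kr(f^{-k}x))$. By recurrence, for almost every $x$, each bounded subset of $\cF(x)$ lies in $\xi_{-k}(x)$ for large $k$.

The conditional measures of $\mu$ on the atoms $\xi_k(x)$ are compatible with one another. So for almost every $x$ there is a unique Radon measure $\mu_x$ on $\cF(x)$ such that $\mu_x(\xi(x))=1$ and $\mu_x|_{\xi_k(x)}$ is the conditional measure on $\xi_k(x)$ for every $k$. This is the usual \emph{leafwise measure}. Up to a scalar it does not depend on $\xi$, and the conditional measures of $\mu$ on plaques are its normalized restrictions.

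The partial entropy of $\mu$ along $\cF$ (see \cite{LY,Y,HHW}) is
\[
h=h^\cF_\mu(f)=H_\mu(\xi_1|\xi).
\]
It is at most $H$; this is reproved in Lemma~\ref{l.key}. We call $\mu$ an \emph{$\cF$-MME} if $h=H$. Below, vague convergence on a leaf means convergence against compactly supported continuous functions.

\begin{theorem}\label{t.main}
Let $\cF$ be any expanding foliation of a $C^1$ diffeomorphism, and let $\mu$ be any $\cF$-MME. There is a set $\cN\subset\NN$ of density one such that every infinite subset of $\cN$ contains a sequence along which, for $\mu$-almost every $x$,
\begin{equation}\label{e.conv}
\frac{v_n}{v_n(\xi(x))}\longrightarrow\mu_x\qquad\text{vaguely on }\cF(x).
\end{equation}
That is, \eqref{e.conv} holds in $\mu$-probability as $n\to\infty$ in $\cN$. In particular, for almost every $x$ and every bounded Borel set $D\subset\cF(x)$ with $\mu_x(D)>0=\mu_x(\partial D)$, one has $\mu_x|_D\in\Gamma(D)$.
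\end{theorem}

\begin{theorem}\label{t.bg}
Suppose that $\cF$ has bounded growth. An invariant probability measure $\mu$ is an $\cF$-MME if and only if, for $\mu$-almost every $x$, the measure $\mu_x$ is a positive multiple of $m$ on $\cF(x)$. In this case \eqref{e.conv} holds almost everywhere along the full sequence, and for all $D$ as above
\[
\Gamma(D)=\{m|_D\}=\{\mu_x|_D\}.
\]
\end{theorem}

\begin{remark}
If $d=1$ and HEG holds, then $m$ has full support and no atoms by Theorem~\ref{t.m}(3). The last formula then applies to every $\cF$-disk in almost every leaf, and so it contains \cite[Theorem 3.2]{BSYY}.
\end{remark}

\subsection{Comparing leaf measures through entropy}

By a \emph{system} we mean a family $\sigma=(\sigma_x)_{x\in M}$ of Radon measures on the leaves $\cF(x)$ such that:
\begin{itemize}
\item $\sigma_y$ is a positive multiple of $\sigma_x$ whenever $y\in\cF(x)$;
\item for each $k$, the function $x\mapsto\sigma_x(\xi_k(x))$ is Borel and positive $\mu$-almost everywhere.
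\end{itemize}
By \eqref{e.xi}, each $v_n$ is a system. For $j<k$ put
\[
\vep_{j,k}(\sigma,x)=\sum_{A\in\xi_k,\ A\subset\xi_j(x)}
\Big|\mu_x|_{\xi_j(x)}(A)-\sigma_x|_{\xi_j(x)}(A)\Big| .
\]

\begin{lemma}\label{l.pinsker}
For every system $\sigma$ and all $j<k$,
\[
\int\log\frac{\sigma_x(\xi_j(x))}{\sigma_x(\xi_k(x))}\,d\mu(x)\ \ge\ (k-j)h+\frac12\int\vep_{j,k}(\sigma,x)^2\,d\mu(x).
\]
\end{lemma}

\begin{proof}
On a typical atom $\xi_j(x)$ consider the countable probability vectors $p_A=\mu_x|_{\xi_j(x)}(A)$ and $q_A=\sigma_x|_{\xi_j(x)}(A)$. Pinsker's inequality gives
\[
-\sum_A p_A\log q_A\ge-\sum_A p_A\log p_A+\frac12\Big(\sum_A|p_A-q_A|\Big)^2 .
\]
Integrate with respect to $\mu$ and use $H_\mu(\xi_k|\xi_j)=\sum_{i=j}^{k-1}H_\mu(\xi_{i+1}|\xi_i)=(k-j)h$.
\end{proof}

\begin{lemma}\label{l.vague}
For almost every $x$ the following holds. If $\sigma^n$ are systems with $\vep_{-k,k}(\sigma^n,x)\to0$ for every $k\ge1$, then $\hat\sigma^n:=\sigma^n_x/\sigma^n_x(\xi(x))$ converges vaguely to $\mu_x$.
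\end{lemma}

\begin{proof}
Fix $k$. Since $\xi(x)$ is a union of atoms of $\xi_k$ and $\mu_x(\xi(x))=1$, the hypothesis gives $\hat\sigma^n(\xi_{-k}(x))\to\mu_x(\xi_{-k}(x))$. Therefore
\[
\sum_{A\in\xi_k,\ A\subset\xi_{-k}(x)}|\hat\sigma^n(A)-\mu_x(A)|\to0 .
\]
Let $\varphi\in C_c(\cF(x))$ have modulus of continuity $\omega_\varphi$, and choose $l\ge1$ with $\supp\varphi\subset\xi_{-l}(x)$. For $k\ge l$, approximate $\varphi$ by a constant on each atom of $\xi_k$ in $\xi_{-l}(x)$. This yields
\[
\limsup_n|\hat\sigma^n(\varphi)-\mu_x(\varphi)|\le2\,\omega_\varphi(2\lambda^{-k})\,\mu_x(\xi_{-l}(x)).
\]
Now let $k\to\infty$.
\end{proof}

We shall use the following standard fact: \emph{if $\ell$ is measurable and finite almost everywhere, and $\ell-\ell\circ f$ is bounded below, then $\int(\ell-\ell\circ f)\,d\mu=0$.} Indeed, the Birkhoff averages $(\ell-\ell\circ f^n)/n$ tend to zero in probability, so the conditional expectation of $\ell-\ell\circ f$ on the invariant sets vanishes.

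The next lemma is Ledrappier's argument \cite{L,LY}; compare \cite{BFT,Ta}.

\begin{lemma}\label{l.led}
Let $\sigma$ be a system with $\sigma_{fx}(fA)=e^{g(x)}\sigma_x(A)$ for all $x$ and all Borel $A\subset\cF(x)$, where $g$ is bounded and Borel. Then $h=\int g\,d\mu$ if and only if $\mu_x$ is proportional to $\sigma_x$ for almost every $x$.
\end{lemma}

\begin{proof}
Put $\ell(x)=\log\sigma_x(\xi(x))$. The nonnegative function
\[
I(x)=\log\frac{\sigma_x(\xi(x))}{\sigma_x(\xi_1(x))}=g(x)+\ell(x)-\ell(fx)
\]
has integral $\int g\,d\mu$, by the fact just recalled. If $\mu_x$ is proportional to $\sigma_x$, then $\int I\,d\mu=h$ by the definition of $h$.

Conversely, suppose $h=\int g\,d\mu$. The integrand on the left in Lemma~\ref{l.pinsker} is $\sum_{i=j}^{k-1}I\circ f^i$, so $\vep_{-k,k}(\sigma,\cdot)=0$ almost everywhere for every $k$. Apply Lemma~\ref{l.vague} to the constant sequence.
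\end{proof}

\subsection{The proof of Theorem \ref{t.main}}

For $n\in\ZZ$ let
\[
u_n(x)=\log v_n(\xi(x)).
\]
By \eqref{e.xi}, $u_0$ is integrable. Since $0\le u_{n+1}-u_n\le\log\max J$, so is every $u_n$.

\begin{lemma}[The Key Lemma]\label{l.key}
For any invariant probability measure $\mu$, the numbers
\[
\delta_n=\int(u_{n+1}-u_n)\,d\mu-h,\qquad n\in\ZZ,
\]
are nonnegative and bounded. They satisfy
\begin{gather}
\int\vep_{-k,k}(v_n,x)^2\,d\mu(x)\le2\sum_{i=n-k}^{n+k-1}\delta_i,\label{e.window}\\
\limsup_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\delta_n\le H-h.\label{e.cesaro}
\end{gather}
\end{lemma}

\begin{proof}
Since $f^n(\xi_j(x))=f^{n-j}(\xi(f^jx))$, we have $\log v_n(\xi_j(x))=u_{n-j}(f^jx)$. By the invariance of $\mu$, Lemma~\ref{l.pinsker} for $\sigma=v_n$ reads
\[
\int(u_{n-j}-u_{n-k})\,d\mu\ge(k-j)h+\frac12\int\vep_{j,k}(v_n,x)^2\,d\mu(x).
\]
The case $(j,k)=(-1,0)$ shows that $h$ is finite and $0\le\delta_n\le\log\max J$. The case $j=-k$ is \eqref{e.window}. Finally,
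\begin{equation}\label{e.tele}
\sum_{n=0}^{N-1}\delta_n=\int(u_N-u_0)\,d\mu-Nh .
\end{equation}
The functions $(u_N-u_0)/N$ are uniformly bounded. Their upper limit is at most $H$ almost everywhere, because $\xi(x)\subset B(x,1)$. Fatou's lemma gives \eqref{e.cesaro}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $\eta_n=\sum_{i\in\ZZ}2^{-|i|}\delta_{n+i}$. By \eqref{e.window},
\begin{equation}\label{e.eta}
\int\vep_{-k,k}(v_n,x)^2\,d\mu(x)\le2^{k+1}\eta_n\qquad\text{for all }k\ge1.
\end{equation}
As $h=H$, the Ces\`aro means of the bounded nonnegative sequence $(\delta_n)_{n\ge0}$ tend to zero. By dominated convergence, so do those of $(\eta_n)_{n\ge0}$. The Koopman--von Neumann lemma gives a set $\cN$ of density one along which $\eta_n\to0$.

Any infinite subset of $\cN$ contains a sequence $(n_i)$ with $\sum_i\eta_{n_i}<\infty$. By \eqref{e.eta}, for almost every $x$ and every $k$ we have $\sum_i\vep_{-k,k}(v_{n_i},x)^2<\infty$. Lemma~\ref{l.vague} now gives \eqref{e.conv} along $(n_i)$. The last assertion follows from the portmanteau theorem.
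\end{proof}

\subsection{The proof of Theorem \ref{t.bg}}

If $\mu_x$ is a positive multiple of $m$ almost everywhere, then $m$ is a system by Theorem~\ref{t.m}. Lemma~\ref{l.led} with $g=H$ gives $h=H$.

Conversely, let $h=H$. Bounded growth gives $u_N-NH\le\log C_G$, while \eqref{e.tele} reads
\begin{equation}\label{e.tele2}
\int(u_N-NH)\,d\mu=\int u_0\,d\mu+\sum_{n=0}^{N-1}\delta_n .
\end{equation}
Hence $\sum_{n\ge0}\delta_n<\infty$, and so $\sum_{n\ge0}\eta_n<\infty$. By \eqref{e.eta} and Lemma~\ref{l.vague}, \eqref{e.conv} holds almost everywhere along the full sequence.

It remains to identify the limit. By \eqref{e.tele2} and Fatou's lemma,
\[
\int\limsup_N\,(u_N-NH)\,d\mu\ge\int u_0\,d\mu>-\infty .
\]
Theorem~\ref{t.m}(2) then shows that $m(\overline{B(x,1)})>0$ for almost every $x$. Apply this at $f^kx$, where $\lambda^{-k}<r(x)$. Since $f^{-k}\overline{B(f^kx,1)}\subset\xi(x)$, we get $m(\xi(x))>0$. Thus $m$ is a system, and Lemma~\ref{l.led} shows that $\mu_x$ is proportional to $m$. \qed

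\section{Rigidity}\label{s.rigid}

An invariant probability measure $\mu$ is a \emph{Gibbs $\cF$-state} if $\mu_x\ll\vol$ for almost every $x$. We say that $\log J$ is \emph{H\"older along $\cF$} if its restrictions to the leaves are H\"older with uniform constants. This is automatic for the strong unstable foliation of a $C^{1+\alpha}$ partially hyperbolic diffeomorphism.

\begin{theorem}\label{t.rigid}
Let $\cF$ be an expanding foliation with bounded growth for a $C^1$ diffeomorphism $f$. Let $\mu$ be an $\cF$-MME that is also a Gibbs $\cF$-state.
\begin{enumerate}
\item There is a Borel function $\phi$ such that, $\mu$-almost everywhere,
\begin{equation}\label{e.coh}
\log J=H+\phi\circ f-\phi .
\end{equation}
\item If HEG holds and $\log J$ is H\"older along $\cF$, then $\phi$ can be taken bounded. Moreover, $\supp\mu$ is a union of leaves, and $J_n(x)\asymp e^{nH}$ uniformly in $x\in\supp\mu$ and $n\ge0$.
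\item If, in addition, every leaf in $\supp\mu$ is dense in $\supp\mu$, then \eqref{e.coh} has a continuous solution on $\supp\mu$.
\end{enumerate}
\end{theorem}

In case (2) it follows that $J_n(p)=e^{nH}$ at every point $p\in\supp\mu$ of period $n$.

\subsection{A measurable solution}

Theorem~\ref{t.m}(4), together with differentiation along dyadic cubes in the plaques, provides a Borel function $\rho$ on $M$ that is, on every leaf, the density of the absolutely continuous part of $m$. By Theorem~\ref{t.m}(1), the identity $(\rho\circ f)\,J=e^H\rho$ holds $\vol$-almost everywhere on every leaf. Hence it holds $\mu$-almost everywhere.

By Theorem~\ref{t.bg}, $\mu_x$ is proportional to $m$. Being absolutely continuous, it is proportional to $\rho\vol$. So $0<\rho<\infty$ at $\mu$-almost every point, and $\phi=-\log\rho$ solves \eqref{e.coh}. This proves (1), and shows that $\int\log J\,d\mu=H$.

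\subsection{A bounded solution}

Assume the hypotheses of (2). For $y\in\cF(x)$ put
\[
\kappa(x,y)=\sum_{k\ge1}\big(\log J(f^{-k}x)-\log J(f^{-k}y)\big).
\]
The series converges uniformly on pairs at bounded leaf distance, and
\begin{equation}\label{e.kappa}
\begin{split}
\kappa(x,z)&=\kappa(x,y)+\kappa(y,z),\\
\kappa(fx,fy)&=\kappa(x,y)+\log J(x)-\log J(y).
\end{split}
\end{equation}
So $\sigma_x=e^{\kappa(x,\cdot)}\vol$ is a system with $\sigma_{fx}(fA)=J(x)\sigma_x(A)$. By Theorem~\ref{t.m}(3), the Borel function
\[
\phi(x)=\log\frac{\sigma_x(B(x,1))}{m(B(x,1))}
\]
is bounded on $M$. Let $\Omega$ be the set of $x$ such that $\sigma_x=e^{\phi(x)}m$ on $\cF(x)$. It is invariant and is a union of leaves. It has full measure by Lemma~\ref{l.led} and Theorem~\ref{t.bg}, since $\int\log J\,d\mu=H=h$. Comparing the transformation rules of $\sigma$ and $m$, we find that \eqref{e.coh} holds on $\Omega$, and that
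\begin{equation}\label{e.leaf}
\phi(y)=\phi(x)-\kappa(x,y)\qquad(x\in\Omega,\ y\in\cF(x)).
\end{equation}
Thus $|\log J_n-nH|\le2\sup|\phi|$ on $\Omega$, and by continuity on $K:=\supp\mu$.

For almost every $x$, the measure $\mu_x$ is carried by $K$ and, like $m$, has full support in $\cF(x)$. So $K$ is the closure of a union of leaves, and is itself a union of leaves. This proves (2).

\subsection{A continuous solution}

We apply the argument of Gottschalk and Hedlund \cite{GH} to the leaves of $\cF$. On $K\times\RR$ consider the equivalence relation
\[
(x,t)\sim(y,\,t-\kappa(x,y)),\qquad y\in\cF(x).
\]
The function $\kappa$ is continuous on pairs of points in a common plaque of a foliation box. Hence the closure of a saturated set is saturated. By \eqref{e.leaf} some class is bounded, so there is a minimal nonempty compact saturated set $Y$.

Under the hypothesis of (3), $Y$ projects onto $K$. Vertical translates of $Y$ are also minimal. If two points of $Y$ differed by a vertical translation $s\ne0$, then $Y$ would be invariant under that translation, contradicting compactness. So $Y$ is the graph of a continuous function $\tilde\phi$, which satisfies \eqref{e.leaf} on all of $K$.

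By \eqref{e.kappa}, the continuous function $\log J-\tilde\phi\circ f+\tilde\phi$ is constant on each leaf in $K$, and hence on $K$. Its integral with respect to $\mu$ is $H$. This finishes the proof of Theorem~\ref{t.rigid}. \qed

\section{Examples: a minimal foliation without homogeneous growth}\label{s.minimal}

Let $S$ be a closed oriented hyperbolic surface, $g_t$ its geodesic flow, $\TT=\RR/\ZZ$ and $M=T^1S\times\TT$.

\begin{theorem}\label{t.minimal}
Arbitrarily $C^\infty$-close to $g_1\times\mathrm{id}$ there is a real-analytic partially hyperbolic diffeomorphism $f$ of $M$, preserving a real-analytic probability volume $\mu$, whose strong unstable foliation $\cF$ has the following properties.
\begin{enumerate}
\item $\cF$ is one-dimensional, real-analytic and minimal.
\item $\mu$ is a Gibbs $\cF$-state, an $\cF$-MME and a measure of maximal entropy.
\item $\log J$ is not cohomologous to a constant by any $\mu$-measurable function.
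\item $\cF$ does not have bounded growth, so it fails HEG. Moreover, no Borel family of fully supported Radon measures $m'$, one on each leaf, satisfies $m'(fA)=e^Hm'(A)$.
\end{enumerate}
\end{theorem}

We lift $g_t$ to a flat circle bundle with Liouville holonomy and change time by a $1$-form that is closed along the horizontal leaves. Time changes of geodesic flows by closed forms appear in the work of Ghys \cite{Ghys}. The Baire argument follows the pattern of Fathi and Herman \cite{FH}.

\subsection{A family of time changes}

The group $G=\mathrm{PSL}_2(\RR)$ acts transitively on $T^1S$. Let $X,U^+,U^-$ generate the geodesic flow and the two horocycle flows, so that $[X,U^\pm]=\mp U^\pm$. Integrating a nonzero harmonic $1$-form on $S$ with integer periods gives an analytic map $S\to\TT$. Let $u:T^1S\to\TT$ be its lift, and let $\omega=du$.

Fix an irrational $\theta$ for which there are $k_j=(-p_j,q_j)\in\ZZ^2$ with $q_j\to\infty$ and
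\begin{equation}\label{e.liouville}
|q_j\theta-p_j|\,e^{|k_j|}\to0 .
\end{equation}
Such $\theta$ are dense in $\RR$. For $Z$ in the Lie algebra of $G$, define $\hat Z=Z+\theta\,\omega(Z)\,\partial_y$ on $M$, where $y$ is the coordinate of $\TT$. Since $\omega$ is closed and vanishes on the fibers of $T^1S\to S$, these vector fields generate an action of $G$ on $M$. This action commutes with $\partial_y$ and preserves the product probability volume $\Leb$. Let $\hat g_t$ be the flow of $\hat X$.

\begin{lemma}\label{l.model}
The flow $\hat g_t$ is mixing for $\Leb$, and the flow of $\hat U^+$ is minimal.
\end{lemma}

\begin{proof}
The stabilizer of a point of $T^1S$ acts on the fiber $\TT$ through the rotations by $\theta$ times the periods of $\omega$. Some of these are irrational, so the $G$-action is ergodic. By the Howe--Moore theorem \cite{HM}, both flows are mixing. The horocycle flow on $T^1S$ is uniquely ergodic \cite{Fu73}. A circle extension of a uniquely ergodic system is uniquely ergodic as soon as the product measure is ergodic \cite{Fu61}. So the flow of $\hat U^+$ is uniquely ergodic. It is minimal because $\Leb$ has full support.
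\end{proof}

Let $\cE$ be the Banach space of real functions $\psi(p)=\sum_{k\ne0}\psi_ke^{2\pi ik\cdot p}$ on $\TT^2$ with $\|\psi\|=\sum|\psi_k|e^{|k|}<\infty$. These functions are analytic and have mean zero, and trigonometric polynomials are dense in $\cE$. Define $P:M\to\TT^2$ by $P(x,y)=(u(x),y)$, and put $\partial=\partial_1+\theta\partial_2$. Then $DP(\hat Z)=\omega(Z)\cdot(1,\theta)$. For $\psi\in\cE$ set
\[
\beta_Z=(\psi\circ P)\,\omega(Z).
\]
From $\hat Z(\psi\circ P)=((\partial\psi)\circ P)\,\omega(Z)$ and $d\omega=0$ we obtain
\begin{equation}\label{e.closed}
\hat Z\beta_{Z'}-\hat Z'\beta_Z=\beta_{[Z,Z']}.
\end{equation}

Let $\cU\subset\cE$ be an open ball around $0$ on which $|\beta_X|<1/2$. For $\psi\in\cU$ put
\[
\tau=1+\beta_X,\qquad X_\psi=\hat X/\tau,\qquad Y^\pm=\hat U^\pm-\beta_{U^\pm}X_\psi .
\]
Let $\Phi_t$ be the flow of $X_\psi$, and let $f_\psi=\Phi_1$. This flow preserves the probability volume $\mu_\psi$ proportional to $\tau\Leb$, and $\frac13\Leb\le\mu_\psi\le3\Leb$. We have
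\[
\Phi_t(z)=\hat g_{T(z,t)}(z),\qquad T(z,t)=\int_0^t\frac{ds}{\tau(\Phi_sz)} .
\]
We use the metric in which $X_\psi,Y^+,Y^-,\partial_y$ are orthonormal. A different metric changes $\log J$ by a continuous coboundary.

\begin{lemma}\label{l.ph}
For each $\psi\in\cU$, the map $f_\psi$ is partially hyperbolic. Its strong unstable foliation $\cF_\psi$ is the orbit foliation of $Y^+$, and $\log J_n=T(\cdot,n)=n+o(n)$ uniformly. Moreover, $\mu_\psi$ satisfies Theorem~\ref{t.minimal}(2).
\end{lemma}

\begin{proof}
By \eqref{e.closed},
\[
[X_\psi,Y^\pm]=\mp\frac1\tau\hat U^\pm-\frac{\hat X\beta_{U^\pm}-\hat U^\pm\beta_X}{\tau}X_\psi=\mp\frac1\tau Y^\pm .
\]
Also $[X_\psi,\partial_y]=(\partial_y\tau/\tau)X_\psi$. Hence
\[
D\Phi_t(Y^\pm)=e^{\pm T}Y^\pm,\quad D\Phi_t(X_\psi)=X_\psi,\quad D\Phi_t(\partial_y)=\partial_y+O(|t|)X_\psi .
\]
Since $T(z,t)\ge2t/3$ for $t\ge0$, the map $f_\psi$ is partially hyperbolic, with $E^u=\RR Y^+$ and $\log J_n=T(\cdot,n)$. Next,
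\begin{equation}\label{e.T}
t-T(z,t)=\int_0^{T(z,t)}\beta_X(\hat g_sz)\,ds=\int_0^{a}\psi\big(P(z)+r(1,\theta)\big)\,dr,
\end{equation}
where $a=\int_0^{T(z,t)}\omega(X)(\hat g_sz)\,ds=O(t)$. The linear flow on $\TT^2$ is uniquely ergodic and $\psi$ has mean zero, so \eqref{e.T} is $o(t)$ uniformly in $z$.

It follows that $H=1$, and that every invariant measure has Lyapunov exponents $1,0,0,-1$. Ruelle's inequality and Pesin's formula give $h_{top}(f_\psi)=h_{\mu_\psi}(f_\psi)=1$. For a $C^2$ diffeomorphism, the metric entropy equals the partial entropy along the Pesin unstable manifolds \cite[Corollary 5.3]{LY}. Here these are the leaves of $\cF_\psi$, so $\mu_\psi$ is an $\cF_\psi$-MME. It is a Gibbs state because both $\mu_\psi$ and $\cF_\psi$ are smooth.
\end{proof}

\subsection{Choosing the time change}

Every trigonometric polynomial $\psi\in\cU$ equals $\partial w$ for a trigonometric polynomial $w$. Put $W=w\circ P$, so that $\beta_X=\hat XW$. Then \eqref{e.T} becomes
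\begin{equation}\label{e.W}
t-T(z,t)=W(\Phi_tz)-W(z).
\end{equation}
The map $z\mapsto\hat g_{W(z)}(z)$ is a diffeomorphism because $1+\hat XW>0$. By \eqref{e.W}, it conjugates $\Phi_t$ to $\hat g_t$. It sends $\mu_\psi$ to an invariant volume, which must be $\Leb$ by ergodicity. By Lemma~\ref{l.model}, for such $\psi$ the foliation $\cF_\psi$ is minimal and $(f_\psi,\mu_\psi)$ is mixing.

\begin{lemma}\label{l.gen1}
The foliation $\cF_\psi$ is minimal for a residual set of $\psi\in\cU$.
\end{lemma}

\begin{proof}
Fix a nonempty open set $O\subset M$. The set of $\psi$ for which every orbit of $Y^+$ meets $O$ is open, by compactness of $M$. It is dense because it contains the trigonometric polynomials in $\cU$. Intersect these sets as $O$ runs over a countable base.
\end{proof}

\begin{lemma}\label{l.gen2}
For a residual set of $\psi\in\cU$, the function $\log J$ is not measurably cohomologous to a constant.
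\end{lemma}

\begin{proof}
For $R\in\NN$ let
\[
E_R=\big\{\psi\in\cU:\ \Leb\{z:|T(z,n)-n|>R\}\le1/2\ \text{ for all }n\ge1\big\}.
\]
This set is closed in $\cU$, since $T(\cdot,n)$ depends continuously on $\psi$. Suppose that $\log J=c_0+\phi\circ f_\psi-\phi$ almost everywhere. Then $c_0=1$ by Lemma~\ref{l.ph}, and
\[
\mu_\psi\{|T(\cdot,n)-n|>R\}\le2\mu_\psi\{|\phi|>R/2\}\qquad\text{for all }n .
\]
So $\psi\in E_R$ for large $R$. It remains to show that each $E_R$ has empty interior.

Take a trigonometric polynomial $\partial w_0\in\cU$, and put $w_j(p)=w_0(p)+A_j\sin(2\pi k_j\cdot p)$. By \eqref{e.liouville} we can choose $A_j\to\infty$ so slowly that $\partial w_j\to\partial w_0$ in $\cE$. Fix a large $j$ and let $\psi=\partial w_j$. Consider the closed set
\[
F_j=\{(z,z'):|w_j(Pz')-w_j(Pz)|\le R\}.
\]
By mixing, the law of $(z,f_\psi^nz)$ under $\mu_\psi$ tends to $\mu_\psi\times\mu_\psi$. Together with \eqref{e.W}, this gives
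\[
\limsup_n\Leb\{|T(\cdot,n)-n|\le R\}\le3(\mu_\psi\times\mu_\psi)(F_j)\le27(\Leb\times\Leb)(F_j).
\]
On $F_j$ we have
\[
|\sin(2\pi k_j\cdot Pz')-\sin(2\pi k_j\cdot Pz)|\le(R+2\sup|w_0|)/A_j .
\]
Under $\Leb$, the variable $k_j\cdot P=q_jy-p_ju(x)$ is uniformly distributed on $\TT$. Hence $(\Leb\times\Leb)(F_j)\to0$, and $\partial w_j\notin E_R$ for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.minimal}]
Take $\theta$ small, and take a small $\psi$ in the residual sets of Lemmas~\ref{l.gen1} and~\ref{l.gen2}. These lemmas and Lemma~\ref{l.ph} give (1)--(3) for $f=f_\psi$. Bounded growth would contradict Theorem~\ref{t.rigid}(1). If a family $m'$ as in (4) existed, then $\mu_x$ would be proportional to $m'$ by Lemma~\ref{l.led}. The proof of Theorem~\ref{t.rigid}(1), with $m'$ in place of $m$, would again contradict (3).
\end{proof}

\section{Examples: the exceptional times cannot be removed}\label{s.sharp}

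\begin{theorem}\label{t.sharp}
There exist a $C^\infty$ partially hyperbolic diffeomorphism with one-dimensional strong unstable foliation $\cF$, an ergodic $\cF$-MME $\mu$, and a sequence $n_j\to\infty$ with the following property. For every $x\in\supp\mu$ and every sufficiently short $\cF$-disk $D$ centered at $x$, each limit point of $v_{n_j}|_D$ gives positive mass to $D\setminus\supp\mu$.
\end{theorem}

Thus one cannot take $\cN=\NN$ in Theorem~\ref{t.main}. Moreover, without a growth condition $\Gamma(D)$ may contain measures that are not absolutely continuous with respect to $\mu_x$.

In the example, $\mu$ lives on a repeller. An orbit that leaves the repeller starts a clock, and the clock speeds it up. At certain rare times this gives the orbits that left early a definite share of the volume.

\subsection{The base flow and the clock}

Franks and Williams \cite{FW} constructed a smooth Anosov flow $\varphi_t$ on a closed $3$-manifold $M_0$ whose nonwandering set consists of a repeller $\Lambda_-$ and an attractor $\Lambda_+$. Both are basic sets of positive entropy, and $\Lambda_-$ contains no strong unstable arc. After multiplying the generator $X$ by a positive function that is constant near each of $\Lambda_\pm$, we may assume that both have entropy $1$. We fix an adapted metric and write $|\cdot|$ for length.

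\begin{lemma}\label{l.base}
Let $I$ be a nondegenerate compact strong unstable arc of $\varphi_t$ with $|I|\le1$, and let $t\ge0$. Then:
\begin{enumerate}
\item $|\varphi_tI|\le C(1+t)e^t$;
\item $|\varphi_tI|\le C_Qe^t$ if $I$ lies in a compact set $Q\subset M_0\setminus\Lambda_-$;
\item $|\varphi_tI|\ge c_Ie^t$ for some $c_I>0$, if $I\cap\Lambda_-=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the classical counting estimate \cite{Bowen,Franco}: in a basic set of entropy $1$, for each small $\eta>0$, the maximal cardinality of a $(t,\eta)$-separated set is $\asymp e^t$. By shadowing, the upper bound persists for orbit segments that stay in a small neighborhood of $\Lambda_-$ or of $\Lambda_+$.

Every orbit segment consists of a piece near $\Lambda_-$, a piece of bounded duration, and a piece near $\Lambda_+$, any of which may be empty. Summing over the integer part of the duration of the first piece, we see that a $(t,\eta)$-separated subset of $M_0$ has at most $C(1+t)e^t$ points. For subsets of $Q$ the first piece has bounded duration, and the bound becomes $C_Qe^t$. Points spaced at unit distance along $\varphi_tI$ pull back to a $(t,\eta)$-separated set when $I$ is shorter than a fixed constant, which we may assume after subdividing $I$. This proves (1) and (2).

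For (3), cover $\Lambda_+$ by finitely many product boxes of diameter much less than $\eta$, each a union of local weak stable manifolds through a strong unstable arc $I_i\subset\Lambda_+$. A $(t,\eta)$-separated subset of the $i$-th box has at most $C|\varphi_tI_i|$ points. So $\max_i|\varphi_tI_i|\ge ce^t$. Since $I$ lies in the basin of the transitive attractor $\Lambda_+$, each box is fully crossed by some forward image of $I$. Sliding an arc along local weak stable manifolds changes the lengths of its forward images by a bounded factor, and (3) follows.
\end{proof}

The clock is a Stepanov flow, that is, a linear flow slowed down to create one rest point. On $\TT^2$ put
\[
V(z)=\sin^2\pi z_1+\sin^2\pi z_2,\qquad \zeta=V^2\cdot(1,\sqrt2),
\]
and let $\chi_s$ be the flow of $\zeta$.

\begin{lemma}\label{l.clock}
The only $\chi$-invariant probability measure is the Dirac mass at $0$. If $V(z)\ge1$, then $V(\chi_{-r}z)\ge(1+Cr)^{-2/3}$ for all $r\ge0$.
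\end{lemma}

\begin{proof}
If $\nu$ is $\chi$-invariant, then $V^2\nu$ is invariant under the linear flow, so it is a multiple of Lebesgue measure. As $V^{-2}$ is not integrable, this multiple is zero. For the second claim, $|\nabla V|\le2\pi V^{1/2}$ shows that the derivative of $V^{-3/2}$ along $\zeta$ is bounded.
\end{proof}

\subsection{The proof of Theorem \ref{t.sharp}}

Let $b:M_0\to[0,1]$ be smooth, equal to $0$ near $\Lambda_-$ and to $1$ near $\Lambda_+$. For a small fixed $\epsilon>0$, let $f$ be the time-one map of the vector field
\[
\big((1+\epsilon\,b(x)V(z))\,X(x),\ \epsilon\,b(x)\,\zeta(z)\big)\qquad\text{on }M_0\times\TT^2 .
\]
It is $C^1$-close to $\varphi_1\times\mathrm{id}$. So it is partially hyperbolic, and $T\cF$ is close to $E^u_\varphi\times\{0\}$.

By Lemma~\ref{l.clock}, every ergodic measure of this flow is carried by some $\Lambda_-\times\{z\}$ or by $\Lambda_+\times\{0\}$. On these sets the flow is $\varphi_t$. Hence $H\le h_{top}(f)=1$. Choose $z_0$ whose linear orbit misses $0$, and an ergodic measure $\mu_-$ of entropy $1$ for $\varphi_1$ on $\Lambda_-$. Let $\mu$ be the product of $\mu_-$ and the Dirac mass at $z_0$. Its Pesin unstable manifolds are leaves of $\cF$, so $h^\cF_\mu(f)=1$ by \cite[Corollary 5.3]{LY}. Thus $\mu$ is an $\cF$-MME.

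Put $\mathcal S(t)=\int_0^{\epsilon t}V(\chi_rz_0)\,dr$, a nondecreasing Lipschitz function. The forward $\chi$-orbit of $z_0$ is dense, $\max V=2$, and $\epsilon$ is small. So there are integers $n_j\to\infty$ with $V(\chi_{\epsilon n_j}z_0)\ge1$. By Lemma~\ref{l.clock},
\begin{equation}\label{e.spike}
\mathcal S(n_j)-\mathcal S(n_j-k)\ge ck^{1/3},\qquad k=0,1,\dots,n_j .
\end{equation}

Let $I$ be a short strong unstable arc of $\varphi_t$ centered at a point of $\Lambda_-$. Near the backward orbit of $D=I\times\{z_0\}$ we have $f=\varphi_1\times\mathrm{id}$, so $D$ is an $\cF$-disk. Every short $\cF$-disk centered in $\supp\mu$ has this form.

For $y\in I$, let $t(y)\in[0,\infty]$ be the first time at which the $\varphi$-orbit of $y$ meets $\supp b$. A uniformly bounded time later, the orbit is in $\{b=1\}$ and stays there. Therefore the first coordinate of $f^n(y,z_0)$ is $\varphi_{T(y,n)}(y)$, where
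\[
T(y,n)=n+\mathcal S\big(\max\{n-t(y),0\}\big)+O(1).
\]
The first component of $Df^n(v,0)$ equals $D\varphi_{T(y,n)}(v)$ modulo $X$. Since $T\cF$ is close to $E^u_\varphi\times\{0\}$, we get
\[
J_n(y,z_0)\asymp\|D\varphi_{T(y,n)}|_{E^u_\varphi(y)}\| .
\]

For $0\le k<n$ let $I_k=\{y\in I:k\le t(y)<k+1\}$. The set $\varphi_kI_k$ lies in $\bigcup_{0\le s\le1}\varphi_{-s}(\supp b)$, which is compact and disjoint from $\Lambda_-$. By Lemma~\ref{l.base}(1), $\varphi_kI_k$ is covered by at most $C(1+k)e^k$ short arcs inside a fixed compact set $Q\subset M_0\setminus\Lambda_-$. Applying Lemma~\ref{l.base}(2) to these arcs, we obtain
\[
v_n(I_k\times\{z_0\})\le C(1+k)\,e^{n+\mathcal S(n-k)} .
\]
By Lemma~\ref{l.base}(1), the same bound with $k=n$ holds for the set $\{t(y)\ge n\}$. Summing over $k$ and using \eqref{e.spike},
\[
v_{n_j}(D)\le Ce^{n_j+\mathcal S(n_j)}\sum_{k\ge0}(1+k)e^{-ck^{1/3}}\le C'e^{n_j+\mathcal S(n_j)} .
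\]

Now take a nondegenerate compact arc $I'\subset I\setminus\Lambda_-$ and put $D'=I'\times\{z_0\}$. The function $t(y)$ is bounded on $I'$, so Lemma~\ref{l.base}(3) gives $v_n(D')\ge c'e^{n+\mathcal S(n)}$ for all $n$. Hence $v_{n_j}|_D(D')\ge c'/C'$ for every $j$. Since $D'$ is compact and disjoint from $\supp\mu$, the theorem follows. \qed

\end{document}
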